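\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost colour-balanced factorisations of edge-coloured cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hollom proved that a colour-balanced clique with $k$ colours has a perfect matching whose total deviation from colour balance is at most $4^{k^2}$, and asked for a version for $H$-factors. Hogan, Scott and Tsarev later reduced the bound to $O(k^2)$.

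We show that the whole clique can be partitioned into almost balanced factors. Let $H$ be a graph without isolated vertices and suppose that $K_n$ has an $H$-factorisation. Then, for every edge-colouring of $K_n$, there is an $H$-factorisation in which every factor receives its proportional share of every colour, up to an error depending only on $H$. In particular, a colour-balanced clique of even order has a $1$-factorisation all of whose matchings have total deviation $O(k)$. The result also holds when the edges are labelled by vectors of Euclidean norm at most one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let the edges of $K_n$ be coloured with $k$ colours, and let $E_1,\dots,E_k$ be the colour classes. The colouring is \emph{colour-balanced} if these classes have equal size. The \emph{share} of colour $i$ in a subgraph $F$ is $\mu_i=|F||E_i|/\binom n2$, which is the expected number of edges of that colour in a random copy of $F$. We write
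\[
f(F)=\sum_{i=1}^k\bigl||F\cap E_i|-\mu_i\bigr|.
\]

Suppose that the colouring is colour-balanced and $2k$ divides $n$. For $k=2$ there is a perfect matching $M$ with $f(M)=0$, as was shown by Ehard, Mohr and Rautenbach \cite{EMR} and by Kittipassorn and Sinsap \cite{KS}. Pardey and Rautenbach \cite{PR} found that this fails for three colours, and conjectured that $f(M)=O(k^2)$ can always be attained. Hollom \cite{Hollom} obtained the bound $4^{k^2}$, and the conjecture has since been proved.

\begin{theorem}[Hogan, Scott and Tsarev \cite{HST}]\label{thm:HST}
If $2k$ divides $n$, then every colour-balanced $k$-colouring of $K_n$ has a perfect matching $M$ with $f(M)=O(k^2)$.
\end{theorem}

Hollom also asked for bounds independent of $n$ for \emph{$H$-factors}, that is, spanning unions of vertex-disjoint copies of a fixed graph $H$. Such bounds were given by Banerjee and Hollom \cite{BH} and improved in \cite{HST}. The same problem has been studied under the name of fair representation \cite{AAB}. In that setting, Alon \cite{Alon} conjectured that every graph of bounded degree has a copy in which the error in each colour is bounded independently of both $n$ and $k$.

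These statements concern a single subgraph. However, the share $\mu_i$ is also the average of $|F\cap E_i|$ over the factors $F$ of any \emph{$H$-factorisation}, meaning a partition of $E(K_n)$ into $H$-factors. One can therefore ask for all the factors to be close to the average at once. Our main result says that this is possible whenever a factorisation exists, with an error in each colour that depends on neither $n$ nor $k$.

\begin{theorem}\label{thm:main}
For every graph $H$ without isolated vertices there is a constant $C_H$ with the following property. If $K_n$ has an $H$-factorisation, then for every edge-colouring of $K_n$ there is an $H$-factorisation such that
\[
\bigl||F\cap E_i|-\mu_i\bigr|\le C_H
\]
for every factor $F$ and every colour $i$.
\end{theorem}

For $H=K_2$ this replaces the one matching of Theorem~\ref{thm:HST} by $n-1$ disjoint perfect matchings, and the bound $O(k^2)$ by $O(k)$. Other choices of $H$ give Kirkman triple systems, resolvable block designs and cycle factorisations. The resulting bound $f(F)\le C_Hk$ has the right order in general: in Section~\ref{sec:conclusion} we show that it cannot be improved even for one triangle factor of a colour-balanced clique.

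Theorem~\ref{thm:main} is the case of the next theorem in which all labels are standard basis vectors. For a set $F$ of edges we write $x(F)=\sum_{e\in F}x(e)$.

\begin{theorem}\label{thm:vector}
For every graph $H$ without isolated vertices there is a constant $C_H$ with the following property. Suppose that $K_n$ has an $H$-factorisation, and that $x\colon E(K_n)\to\RR^k$ satisfies $\|x(e)\|_2\le1$ for all $e$. Then there is an $H$-factorisation $F_1,\dots,F_N$ with
\[
\Bigl\|x(F_t)-\frac1N\,x(E(K_n))\Bigr\|_\infty\le C_H\qquad\text{for all }t\in[N].
\]
\end{theorem}

For example, $s$ different colourings can be handled simultaneously with error $C_H\sqrt s$. The proof uses the recent solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}. Conversely, Theorem~\ref{thm:vector} for $H=K_2$ implies that result, as we explain in Section~\ref{sec:conclusion}.

Section~\ref{sec:warm-up} collects the tools from vector balancing and applies them to a simple model case. Theorem~\ref{thm:vector} is proved in Section~\ref{sec:proof}.

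\section{Vector balancing and a warm-up}\label{sec:warm-up}

For a real random variable $X$ we write $\|X\|_{L^s}=(\EE|X|^s)^{1/s}$.

\begin{theorem}\label{thm:signs}
There is an absolute constant $C$ such that the following hold for all $v_1,\dots,v_m\in\RR^k$ of Euclidean norm at most $1$.
\begin{enumerate}
\item There are signs $\eps_i\in\{-1,1\}$ with $\|\sum_i\eps_iv_i\|_\infty\le C$.
\item There are random signs $\eps_i$ with $\|\langle\theta,\sum_i\eps_iv_i\rangle\|_{L^s}\le C\sqrt s\,\|\theta\|_2$ for all $\theta\in\RR^k$ and $s\ge2$.
\end{enumerate}
\end{theorem}

Part (ii) is the subgaussian bound of Bansal, Dadush, Garg and Lovett \cite{BDGL}. Part (i) is the theorem of \cite{GFL}. Since it is recent, we include a proof, which follows the argument of Karingula and Lovett \cite{KL}.

\begin{proof}[Proof of (i)]
Consider a probability density $P$ with bounded support on $\RR^k\times\{0,1\}^j$, for some $j\ge0$, and identify $v_i$ with $(v_i,0)$. Let $\mu(P)$ be the mean of $P$, and let $K(P)$ be the convex hull of $\{P>0\}$. We claim that if $\frac12\|P(\cdot+6v_i)-P\|_1\le\frac13$ for all $i$, then $\mu(P)+\sum_i\eps_iv_i\in K(P)$ for some signs.

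We use induction on $m$. The case $m=0$ says that the mean lies in $K(P)$. For $m\ge1$, put $v=3v_m$ and define a density with one more binary coordinate by
\[
P'(y,0)=\tfrac12\max\{P(y+v),P(y-v)\},\qquad P'(y,1)=\tfrac12\min\{P(y+v),P(y-v)\}.
\]
Its mean is $(\mu(P),b)$ with $b\ge\frac13$. Sorting pairs of numbers does not increase their $\ell_1$-distance, so $P'$ satisfies the hypothesis for $v_1,\dots,v_{m-1}$. Hence $(z,b)\in K(P')$ for some $z=\mu(P)+\sum_{i<m}\eps_iv_i$.

If $P'(y,0)>0$ then at least one of $y\pm v$ lies in $K(P)$, and if $P'(y,1)>0$ then both do. It follows that there is $c$ with $|c|\le1-b$ such that $z+tv\in K(P)$ for all $t\in[c-b,c+b]$. This interval contains $\frac13$ or $-\frac13$, which proves the claim.

Now take $P=\psi^2$, where $\psi(y)=\prod_{i=1}^kC^{-1/2}\cos(\pi y_i/2C)$ on $[-C,C]^k$ and $\psi=0$ elsewhere. Then $\mu(P)=0$, and
\[
\tfrac12\|P(\cdot+u)-P\|_1\le\|\psi(\cdot+u)-\psi\|_2\le\|\partial_u\psi\|_2=\frac{\pi\|u\|_2}{2C}.
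\]
So the claim applies with $C=9\pi$.
\end{proof}

We need a version with more than two choices. It follows by the dyadic rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lemma}\label{lem:choice}
There is an absolute constant $C$ such that the following hold. Let $Y_1,\dots,Y_m$ be finite nonempty multisets of vectors of Euclidean norm at most $1$, with means $\bar y_1,\dots,\bar y_m$.
\begin{enumerate}
\item There are $y_j\in Y_j$ with $\|\sum_j(y_j-\bar y_j)\|_\infty\le C$.
\item There are random $y_j\in Y_j$ with $\|\langle\theta,\sum_j(y_j-\bar y_j)\rangle\|_{L^s}\le C\sqrt s\,\|\theta\|_2$ for all $\theta$ and $s\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large integer $L$, replace each $Y_j$ by a multiset of $2^L$ of its elements, with repetitions, whose mean is within $1/m$ of $\bar y_j$. We halve all the multisets repeatedly. When they have size $2^\ell$, divide each into pairs $\{y,y'\}$ and keep one element of every pair. The sum of the means changes by $2^{-\ell}\sum\pm(y-y')$, where the signs are ours to choose. Choose them by the corresponding part of Theorem~\ref{thm:signs}, and sum the resulting geometric series.
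\end{proof}

We also use the following consequence of the bounded differences inequality. If $X_1,\dots,X_m$ are independent random vectors with mean zero and Euclidean norm at most $\Lambda$, then $\EE\|\sum_jX_j\|_2\le\Lambda\sqrt m$, and so for $s\ge0$,
\begin{equation}\label{eq:tail}
\PP\Bigl(\bigl\|\textstyle\sum_jX_j\bigr\|_2\ge(1+s)\Lambda\sqrt m\Bigr)\le e^{-s^2/2}.
\end{equation}
For sets $P,Q$ of vertices, put $x(P,Q)=\sum_{u\in P,\,v\in Q}x(uv)$, where $x(uu)=0$.

Our warm-up uses repeated halving of rows and columns, as in the work of Alon, Spencer and Tetali on Latin transversals \cite{AST}.

\begin{theorem}\label{thm:warm-up}
Let $n$ be a power of $2$, and let $x$ label the edges of $K_{n,n}$ by vectors of Euclidean norm at most $1$. Then $K_{n,n}$ has a $1$-factorisation in which every matching $M$ satisfies $\|x(M)-x(E(K_{n,n}))/n\|_\infty=O(1)$.
\end{theorem}

\begin{proof}
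Let $G$ be a spanning subgraph whose components are copies of $K_{d,d}$, with $d$ even. In each component, with sides $A$ and $B$, pair up the vertices of $B$ and separate each pair at random. By \eqref{eq:tail} we obtain halves $B_1,B_2$ such that $y_u=x(u,B_1)-x(u,B_2)$ has Euclidean norm $O(\sqrt d\log d)$ for all $u\in A$.

Now pair up the vertices of $A$, and separate each pair $\{u,u'\}$ to form halves $A_1,A_2$. Let $G_1$ consist of the edges in $A_1\times B_1$ and $A_2\times B_2$, over all components, and let $G_2=G\setminus G_1$. Then $x(G_1)-x(G_2)=\sum\pm(y_u-y_{u'})$. By Theorem~\ref{thm:signs}(i), applied to all components at once, we can arrange that
\[
\Bigl\|\frac{x(G_i)}{d/2}-\frac{x(G)}{d}\Bigr\|_\infty=O\Bigl(\frac{\log d}{\sqrt d}\Bigr)\qquad(i=1,2).
\]
The components of $G_1$ and $G_2$ are copies of $K_{d/2,d/2}$. Start from $K_{n,n}$ and repeat until $d=1$. The errors have bounded sum as $d$ runs over the powers of $2$.
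\end{proof}

\section{Proof of Theorem \ref{thm:vector}}\label{sec:proof}

Fix $H$, with $r$ vertices and average degree $\Delta$. Implied constants depend only on $H$ from now on. An $H$-factorisation of $K_n$ has $N=(n-1)/\Delta$ factors. We call their indices \emph{symbols}.

As in the warm-up, we divide the problem repeatedly and keep track of the expected label sum of each factor. There are two new difficulties. The recursion must work for every order $n$, so the remainders that arise at its $\Theta(\log n)$ levels must not each cost a constant. Also, the effect of partitioning a clique is a quadratic function of the partition, and Theorem~\ref{thm:signs} does not apply to it directly. We use a recursion in which every symbol belongs to exactly one clique at each level. This makes the relevant quadratic forms traceless, which is what allows us to balance them.

Sections~\ref{sub:frames}--\ref{sub:split} set up the recursion. Sections~\ref{sub:array} and~\ref{sub:clique} bound the errors made by its two kinds of step, and Section~\ref{sub:finish} completes the proof.

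\subsection{Frames}\label{sub:frames}

We use three existence theorems from design theory. A \emph{transversal design} with $q$ groups, order $d$ and hole $h$ consists of $q$ disjoint groups of $d$ points, with $h$ points marked in each group, and a family of \emph{lines}, each meeting every group once. Two points in different groups lie on no line if both are marked, and on exactly one line otherwise.

\begin{enumerate}[label=(D\arabic*)]
\item (Dukes and Ling \cite{DL}.) There is a positive integer $\gamma=\gamma(H)$ such that, for all large $n$, the clique $K_n$ has an $H$-factorisation if and only if $r\mid n$ and $\gamma\mid n-1$.
\item (Ray-Chaudhuri and Wilson \cite{RCW}.) For $\rho\ge2$ and all large $u\equiv1\pmod\rho$, the clique of order $(\rho-1)u+1$ has a $K_\rho$-factorisation.
\item (Chowla, Erd\H os and Straus \cite{CES}; Dukes and van Bommel \cite{DvB}.) For every $q$ there is $h_0$ such that, if $h=0$ or $h\ge h_0$, a transversal design with $q$ groups, order $d$ and hole $h$ exists whenever $d$ is large in terms of $q$ and $h$.
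\end{enumerate}

Call an integer \emph{admissible} if it satisfies the two divisibility conditions in (D1). Theorem~\ref{thm:vector} is trivial for bounded $n$, so we assume that $n$ is large and admissible. In particular $\gcd(r,\gamma)=1$.

\begin{definition}
A \emph{task} consists of a graph, a set of symbols, and a vertex set $V_t$ for each of its symbols $t$. A \emph{solution} is a partition of the edges into sets $F_t$ such that each $F_t$ is an $H$-factor of $V_t$. A family of tasks \emph{refines} a task if their graphs partition its edges and, for each $t$, their sets $V_t$ partition its set $V_t$. Here $V_t$ is empty in a task that does not have the symbol $t$.
\end{definition}

Solutions of the tasks in a refinement combine to a solution of the original task.

A \emph{clique task} has the complete graph on a set $U$ of admissible size, and $(|U|-1)/\Delta$ symbols, each with $V_t=U$. A \emph{frame task} has a complete multipartite graph with vertex set $U$ and groups $U_i$. Attached to each group is a set $S_i$ of $|U_i|/\Delta$ symbols, and $V_t=U\setminus U_i$ for $t\in S_i$. A solution of a frame task is an \emph{$H$-frame}. Its \emph{type} is the list of group sizes, with exponents denoting repetitions.

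We will use Wilson's weighting construction \cite{Wilson}. Replace each point of a transversal design without a hole by a set of vertices and a set of $1/\Delta$ times as many symbols. Every line then defines a frame task whose groups are its points. These tasks refine the frame task whose groups are the groups of the design.

\begin{lemma}\label{lem:frames}
There are a prime $q\ge5$ with $q\equiv1\pmod r$, a positive multiple $g$ of $\gamma$, and positive multiples $\delta_1,\delta_2$ of $r\gamma$, such that $\gcd(\delta_1,\delta_2,qg)=\gamma$ and there are $H$-frames of types
\[
g^q,\qquad g^{q-1}(g+\delta_1)^1,\qquad g^{q-1}(g+\delta_2)^1.
\]
\end{lemma}

\begin{proof}
Choose a large $\rho_1$ with $\rho_1\equiv0\pmod{r(\gamma+1)}$ and $\rho_1\equiv1\pmod\gamma$, and put $\rho_2=(\gamma+1)\rho_1$. By (D1), both $K_{\rho_1}$ and $K_{\rho_2}$ have $H$-factorisations. So a $K_{\rho_i}$-frame gives an $H$-frame of the same type. Take large primes $p_1,p_2$, and put
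\[
a_i=\rho_ip_i+1,\qquad\delta_i=(\rho_i-1)\rho_ip_i.
\]
Let $q$ be a large prime congruent to $1$ modulo $a_1a_2\delta_1\delta_2$. Let $p$ be a prime that is large in terms of $q$, and put $g=(\rho_1-1)(\rho_2-1)p$.

Fix $i$ and omit it from the notation. Take the factorisation in (D2), and remove one vertex and the edges of the cliques through it. This gives a $K_\rho$-frame of type $(\rho-1)^u$, for every large $u\equiv1\pmod\rho$. In particular we have types $(\rho-1)^a$ and $(\rho-1)^q$.

Now take $u=1+(q-1)/a$, and replace every vertex by $a$ copies. A transversal design with $\rho+1$ groups and order $a$ divides each blown-up $K_\rho$ into $a$ $K_\rho$-factors, so we get a frame of type $((\rho-1)a)^u$. Fill all its groups but one with frames of type $(\rho-1)^a$, each using the $a$ symbols attached to its group. The result has type $(\rho-1)^{q-1}(\rho-1+\delta)^1$.

Finally, apply the weighting construction to a transversal design with $q$ groups and order $g/(\rho-1)$. Giving every point $\rho-1$ vertices yields type $g^q$. Giving one point $\delta$ more vertices yields type $g^{q-1}(g+\delta)^1$.

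It remains to check the greatest common divisor. Since $\rho_1\mid\rho_2$, we have $\gcd(\delta_1,qg)=\rho_1-1$. Modulo $\rho_1-1$ we have $\delta_2\equiv\gamma(\gamma+1)p_2$. Both $\gamma+1$ and $p_2$ are coprime to $\rho_1-1$, so $\gcd(\delta_2,\rho_1-1)=\gamma$.
\end{proof}

Fix these constants and one $H$-frame of each of the three types. Let $h_0$ be given by (D3) for this $q$.

A frame task of one of these types has a \emph{standard random solution}. It is obtained from the fixed frame by permuting, uniformly at random, the groups of size $g$ together with their symbol sets, the vertices within each group, and the symbols within each $S_i$. It has the following properties.

If the type is $g^q$, or if $t$ is attached to the large group, then by symmetry all edges within $V_t$ are equally likely to lie in $F_t$. Otherwise $t$ is one of the $(q-1)g/\Delta$ symbols attached to the small groups. These symbols are symmetric, and they share the $(q-1)g$ edges at any vertex of the large group. That vertex therefore has expected degree $\Delta$ in $F_t$, divided equally among the $q-2$ small groups in $V_t$. The other vertices of $V_t$ are symmetric, and $F_t$ has average degree $\Delta$. Thus in all cases \emph{every vertex of $V_t$ has expected degree $\Delta$ in $F_t$}.

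\subsection{Array tasks and weights}\label{sub:weights}

An \emph{ordinary point} consists of $g$ vertices and $g/\Delta$ symbols. A \emph{special point} consists of $g+\delta_i$ vertices and $(g+\delta_i)/\Delta$ symbols, where $i\in\{1,2\}$.

\begin{definition}
An \emph{array task of order $d$} is obtained from a frame task with groups $(U_i,S_i)$, $i\in\ZZ_q$, in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item At most $2qg$ disjoint special points, possibly none, are specified in $(U_0,S_0)$. Each group has the size of $d$ points, all of them ordinary except for those specified.
\item Each group has the size of $d$ ordinary points. In each group a subset with the size of $h$ ordinary points is specified, where $h_0\le h<h_0+q$. The union of these subsets is the \emph{hole}. Edges inside the hole are deleted, and for each symbol $t$ in the hole, the vertices of the hole are deleted from $V_t$.
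\end{enumerate}
A vertex or symbol is \emph{ordinary} if it lies neither in the hole nor in a special point.
\end{definition}

An array task never has both a hole and special points. Hence \emph{every edge of an array task has an ordinary endpoint}.

To \emph{resolve} an array task of large order, divide each group into $d$ points, respecting the special points or the hole, and put a transversal design on these points, with the points of the hole marked. The lines give frame tasks of the types in Lemma~\ref{lem:frames}, and these refine the array task. Take the standard random solution on each line, and then permute the ordinary vertices of each $U_i$ uniformly at random. This is a random solution of the array task. Define the \emph{weights} of the task by
\[
w_t(e)=\PP(e\in F_t),\qquad\text{and put}\qquad x(w_t)=\sum_ew_t(e)x(e).
\]

The \emph{margins} of an edge weighting are its total between each pair of groups, and its total from each non-ordinary vertex to each group. Call a weighting \emph{invariant} if it is unchanged by permutations of the ordinary vertices within each group. Since every edge has an ordinary endpoint, an invariant weighting is determined by its margins.

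\begin{lemma}\label{lem:weights}
The weights of an array task of order $d$ do not depend on how it is resolved. They satisfy the following for $t\in S_l$.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item Every vertex of $V_t$ has weighted degree $\Delta$, and every edge has weight $O(1/d)$.
\item If $u\in U_i\cap V_t$ and $j\notin\{i,l\}$, then the weight from $u$ to $U_j$ is $\Delta/(q-2)+O(1/d)$. The error term vanishes if $u$ is not ordinary or if there are no special points.
\item All ordinary symbols of $S_l$ have the same weights.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines through the point containing $t$ partition $V_t$, which gives the degrees in (W1). Every edge has an ordinary endpoint, so by invariance it has the same weight as $\Omega(d)$ edges at its other endpoint. This proves (W1).

On a line through the point of $t$, the expected degree of $u$ towards $U_j$ is exactly $\Delta/(q-2)$, unless the line has a special point containing neither $t$ nor $u$. There are $O(1)$ such lines, and $u$ is placed on one of them with probability $O(1/d)$. This cannot happen when $u$ is not ordinary, and (W2) follows.

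The contribution of a line to the total weight between $U_i$ and $U_j$ depends only on its type and on $i,j,l$. The number of lines of each type through the point of $t$ does not depend on the resolution, and is the same for all ordinary $t\in S_l$. Together with (W2), this determines the margins of $w_t$. As $w_t$ is invariant, the remaining assertions follow.
\end{proof}

For a clique task on a large set $U$, take any solution, which exists by (D1), and permute $U$ uniformly at random. The corresponding weights are $w_t(e)=\Delta/(|U|-1)$.

\subsection{Splitting tasks}\label{sub:split}

We now describe how to refine a large task into smaller tasks, its \emph{children}. We write $w_t$ for the weights of the parent and $w'_t$ for the sum of the weights of the children.

\medskip\noindent\textbf{Clique tasks.}
Let the vertex set be $U$. Since $\gamma$ divides $|U|-1$, Lemma~\ref{lem:frames} lets us write $|U|-1=qgd+\delta$, where $\delta$ is a sum of at most $2qg$ terms, each equal to $\delta_1$ or $\delta_2$. Set aside a vertex $\infty$. Divide the other vertices into sets $U_i$, $i\in\ZZ_q$, with $|U_0|=gd+\delta$ and $|U_i|=gd$ otherwise. Divide the symbols into sets $S_i$ of size $|U_i|/\Delta$.

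The children are an array task on the groups $(U_i,S_i)$, with one special point for each term of $\delta$, and the $q$ clique tasks on $U_i\cup\{\infty\}$ with symbols $S_i$. These cliques have admissible order, because $\gamma$ divides $|U_i|$ and $|U_i|\equiv|U|-1\pmod r$. Each symbol belongs to exactly one of them.

\medskip\noindent\textbf{Array tasks.}
Here we use the classical singular direct product. Write the order as $d=qd'+h'$ with $h_0\le h'<h_0+q$. Divide each group $(U_i,S_i)$ into $q$ \emph{parts} $(U_{i,a},S_{i,a})$, $a\in\ZZ_q$, each with the size of $d'$ points, and a \emph{starred part} with the size of $h'$ points. The hole or the special points are placed in the parts with $a=0$. There is one child for each $(a,b)\in\ZZ_q^2$.
\begin{itemize}
\item If $b\ne0$, its $i$th group is the part $(U_{i,a+bi},S_{i,a+bi})$, and it has no hole.
\item If $b=0$, its $i$th group is the union of $(U_{i,a},S_{i,a})$ with the starred part of group $i$. For $a\ne0$ its hole consists of the starred parts. For $a=0$ it has the hole of the parent, if there is one.
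\end{itemize}
The children with $a=0$ inherit the special points. No child has both a hole and special points.

Since $q$ is prime, two unstarred parts in different groups occur together in exactly one child. The same is true of a starred and an unstarred part. Two starred parts occur together outside a hole only in the child $(0,0)$. So the children refine the parent, and $w'_t$ satisfies (W1) and (W2). Moreover,
\begin{equation}\label{eq:margins}
w'_t\text{ and }w_t\text{ have the same margins.}
\end{equation}
For the margins at non-ordinary vertices, this is the exact case of (W2). For the totals between groups, resolve all the children using the same division into points. Their lines together then resolve the parent.

\medskip\noindent\textbf{Dividing the symbols.}
Level $0$ consists of the clique task on $K_n$, and level $\ell+1$ is obtained by splitting every task of level $\ell$. Put $N_\ell=N/q^\ell$. We stop at the last level $L$ for which $N_L$ exceeds a sufficiently large constant.

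A symbol may belong to many tasks on one level, and we need to coordinate the way they divide their symbols. A \emph{symbol set} is the set of symbols of a clique task, or one of the sets $S_i$ of an array task. Splitting turns a symbol set of size $s$ into symbol sets of size $s/q+O(1)$. Hence every symbol set on level $\ell$ has size $N_\ell+O(1)$.

Let $K$ be a large constant, chosen before the constant defining $L$. On level $0$, choose one set of $N-K$ symbols and call it a \emph{core}. Within each core of level $\ell$, choose $q$ disjoint cores of level $\ell+1$, each of size $\lfloor N_{\ell+1}\rfloor-K$. We maintain the following property.
\begin{quote}
Every symbol set on level $\ell$ contains one core of level $\ell$ and is disjoint from the others. In an array task, the symbols of this core are ordinary.
\end{quote}
To preserve it when a symbol set is divided, put one of its $q$ smaller cores into each unstarred part (for a clique task, into each $S_i$, outside the special points). There is room for this when $K$ is large, as only $O(1)$ places are reserved for holes and special points. Fill the remaining places arbitrarily. This fixes all divisions of symbols. The divisions of vertices are still to be chosen.

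In passing from level $\ell$ to level $\ell+1$, a \emph{bundle} is either a core of level $\ell+1$, or a single symbol lying in no such core. By construction and (W3), we have the following.
\begin{enumerate}[label=(B\arabic*)]
\item Symbols in the same bundle belong to the same tasks of level $\ell$, and have the same $w_t$ and the same $w'_t$ in each of them.
\item The symbols of any task of level $\ell$ form $O(1)$ bundles.
\end{enumerate}

\subsection{Balancing the array tasks}\label{sub:array}

\begin{lemma}\label{lem:array}
The array tasks of level $\ell<L$ can be split so that, for every symbol $t$,
\[
\Bigl\|\sum\bigl(x(w'_t)-x(w_t)\bigr)\Bigr\|_\infty=O\bigl(N_\ell^{-1/(5q)}\bigr),
\]
where the sum is over the array tasks of level $\ell$ having the symbol $t$.
\end{lemma}

\begin{proof}
Put $D=N_\ell$, so that all the tasks and their children have order $\Theta(D)$. We first consider one task.

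Each unstarred part must receive $gd'-O(1)$ ordinary vertices. Let $m$ be the least of these numbers. An \emph{outline} assigns $O(1)$ ordinary vertices to parts so that the starred parts are full and every other part has exactly $m$ places left. Call the assigned vertices and the non-ordinary vertices \emph{exceptional}. Let $B_i$ be the set of the other $qm$ vertices of $U_i$.

Fix an outline. If $u\in B_i$ is placed in $U_{i,a}$, put $z_u=e_a-\frac1q\mathbf 1\in\RR^q$. For $u\in B_i$ and $v\in B_j$, the weight $w'_t(uv)$ depends only on the parts of $u$ and $v$. It is therefore given by a $q\times q$ matrix $W_{t,i,j}$, with entries $O(1/D)$. Let $\bar w_t$ be the average of $w'_t$ over all completions of the outline. Expanding around this average gives
\begin{equation}\label{eq:expansion}
x(w'_t)=x(\bar w_t)+\sum_i\sum_{u\in B_i}\lambda_{t,u}(z_u)+\sum_{i>j}\ \sum_{u\in B_i,\,v\in B_j}(z_u^{T}W_{t,i,j}z_v)\,x(uv).
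\end{equation}
Here we identify $\ZZ_q$ with $\{0,\dots,q-1\}$, and the linear term $\lambda_{t,u}(z_u)$ is the change in the average of $x(w'_t)$ caused by conditioning on the part of $u$.

\medskip\noindent\emph{The constant term.}
Both $\bar w_t$ and $w_t$ are constant on each $B_i\times B_j$, and on each $\{u\}\times B_j$ with $u$ exceptional. By (W1), both give total weight $O(1/D)$ to the edges between exceptional vertices. By (W2), their totals on each $\{u\}\times B_j$ differ by $O(1/D)$. By \eqref{eq:margins}, the same then holds on each $B_i\times B_j$. Therefore
\begin{equation}\label{eq:constant}
\|x(\bar w_t)-x(w_t)\|_2\le\sum_e|\bar w_t(e)-w_t(e)|=O(1/D).
\end{equation}
The average of $\bar w_t$ over all outlines is invariant and has the margins of $w_t$, so it equals $w_t$.

\medskip\noindent\emph{The linear terms.}
Condition on the part of $u\in B_i$. This changes the average weight of each of the $O(1)$ edges from $u$ to exceptional vertices by $O(1/D)$. By (W2), it changes the average total weight from $u$ to $B_j$ by $O(1/D)$, and this change is spread equally over $B_j$. Hence
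\begin{equation}\label{eq:linear}
\|\lambda_{t,u}(z_u)\|_2=O(1/D).
\end{equation}

\medskip\noindent\emph{The bilinear terms.}
Put $T=\lfloor D^{1/(2q)}\rfloor$. Divide $B_i$ into $q$-tuples, and collect the tuples into $T^{i+1}$ \emph{chunks}, each with $O(D/T^{i+1})$ vertices. Assign the vertices of each tuple to the $q$ parts by a uniformly random bijection, independently. With positive probability, all chunks $Q,Q'$ in different groups satisfy
\begin{equation}\label{eq:chunks}
\Bigl\|\sum_{u\in Q,\,v\in Q'}z_u\otimes z_v\otimes x(uv)\Bigr\|_2=O\bigl(\sqrt{|Q||Q'|}\,\log^2D\bigr).
\end{equation}
To see this, apply \eqref{eq:tail} to the tuples of $Q'$ to bound $\sum_{v\in Q'}z_v\otimes x(uv)$ for each $u$. Then apply it to the tuples of $Q$, and take a union bound.

Fix such an assignment. For each chunk $Q$ we retain the choice of a \emph{shift} $s_Q\in\ZZ_q$, to be added to the part index of all its vertices. Shifts permute the coordinates in \eqref{eq:chunks}, so they preserve that bound.

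For a chunk $Q\subseteq B_i$, let $y_{t,Q}$ be the sum of the terms of \eqref{eq:expansion} with $u\in Q$. It depends only on $s_Q$ and on the shifts in the groups $j<i$. Its average over $s_Q$ is zero. By \eqref{eq:linear} and \eqref{eq:chunks},
\begin{equation}\label{eq:chunknorm}
\|y_{t,Q}\|_2=O\Bigl(\frac1T+\sum_{j<i}T^{j+1}\,T^{-(i+j+2)/2}\log^2D\Bigr)=O\bigl(T^{-1/2}\log^2D\bigr).
\end{equation}

\medskip\noindent\emph{Making the choices.}
We now treat all array tasks of the level together. We work in the direct sum of one copy of $\RR^k$ for each bundle, as (B1) allows. By (B2), a choice made in one task affects $O(1)$ of the summands. So \eqref{eq:constant} and \eqref{eq:chunknorm} remain valid in the direct sum.

Apply Lemma~\ref{lem:choice}(i) to choose an outline in every task. By \eqref{eq:constant}, the sum of the vectors $x(\bar w_t)-x(w_t)$ then has $\ell_\infty$-norm $O(1/D)$. Next, for $i=0,\dots,q-1$ in turn, apply Lemma~\ref{lem:choice}(i) to choose the shifts of all chunks in the $i$th groups of all tasks. By \eqref{eq:chunknorm}, each application contributes $O(T^{-1/2}\log^2D)=O(D^{-1/(5q)})$.
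\end{proof}

\subsection{Balancing a clique task}\label{sub:clique}

The next lemma balances the quadratic forms that arise from splitting a clique.

\begin{lemma}\label{lem:quadratic}
Let $B$ be a set of $qm$ vertices, and let $X$ be a set of $O(1)$ further vertices. There is a partition of $B$ into sets $B_a$, $a\in\ZZ_q$, of size $m$ such that
\begin{enumerate}
\item $\|x(u,B_a)-x(u,B)/q\|_2=O(m^{0.6})$ for all $u\in B\cup X$ and $a\in\ZZ_q$;
\item $\|\sum_{a,b}A_{ab}\,x(B_a,B_b)\|_\infty=O(m^{0.95})$ for every symmetric $q\times q$ matrix $A$ with entries $O(1)$, row sums zero and trace zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $B$ into $q$-tuples, each of which will be assigned bijectively to the parts. As before, put $z_u=e_a-\frac1q\mathbf1$ when $u\in B_a$. Let $p=\lceil m^{1/4}\rceil$, and collect the tuples into $O(m/p)$ batches of at most $p$ tuples. We assign the batches at random, one after another. At each stage put
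\[
Y_u=\sum_{v\text{ assigned}}z_v\otimes x(uv)\quad(u\in B\cup X),\qquad\Lambda=1+\max_u\|Y_u\|_2.
\]

To assign the next batch, associate with each of its tuples $Q$, and each bijection from $Q$ to the parts, the vector
\[
\Bigl((z_u)_{u\in Q},\ \Lambda^{-1}\sum_{u\in Q}z_u\otimes Y_u\Bigr).
\]
Different tuples use disjoint coordinates for the first component and the same coordinates for the second. These vectors have norm $O(1)$, and for each tuple their mean is zero. Choose the bijections by Lemma~\ref{lem:choice}(ii). Then apply one uniformly random permutation of the $q$ parts to the whole batch.

The last step only permutes coordinates, so the moment bounds of Lemma~\ref{lem:choice}(ii) still hold, conditionally on the earlier batches. It also ensures that, for $u,v$ in the batch, the conditional mean of $z_u$ is zero and that of $z_uz_v^T$ is a linear combination of the identity matrix and the all-ones matrix.

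We use the following consequence of Burkholder's inequality: for fixed $s\ge2$, real martingale differences $\zeta_j$ satisfy
\begin{equation}\label{eq:burkholder}
\Bigl\|\sum_j\zeta_j\Bigr\|_{L^s}^2=O\Bigl(\sum_j\|\zeta_j\|_{L^s}^2\Bigr).
\end{equation}
Each coordinate $Y_u(a,i)$ is a martingale. By the moment bound for the first components, the square of the $L^{100}$-norm of an increment is $O(\sum_vx_i(uv)^2)$, where $v$ runs over the batch. So at every stage
\[
\|Y_u(a,i)\|_{L^{100}}^2=O\Bigl(\sum_{v\in B}x_i(uv)^2\Bigr).
\]
Sum over $a$ and $i$, and use the triangle inequality in $L^{50}$. This gives $\EE\|Y_u\|_2^{100}=O(m^{50})$, and hence at every stage
\begin{equation}\label{eq:Lambda}
\|\Lambda\|_{L^{100}}=O(m^{0.51}).
\end{equation}
At the final stage $Y_u(a,\cdot)=x(u,B_a)-x(u,B)/q$. So (i) holds with probability at least $3/4$.

Now fix $A$ as in (ii). Since its row sums vanish, the vector in (ii) is the final value of
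\[
\xi=\sum_{u,v\text{ assigned}}(z_u^TAz_v)\,x(uv).
\]
Assigning a batch increases $\xi$ by $2\sum_{a,b}A_{ab}Z(a,b,\cdot)+R$, where
\[
Z=\sum_{u\text{ in the batch}}z_u\otimes Y_u,\qquad R=\sum_{u,v\text{ in the batch}}(z_u^TAz_v)\,x(uv),
\]
and $Y_u$ is taken before the batch. Both have conditional mean zero. For $R$ this uses the fact that $A$ is orthogonal to the identity matrix and to the all-ones matrix. Thus $\xi$ is a martingale.

Trivially $\|R\|_4\le\|R\|_2=O(p^2)$. The vector $Z$ lies in the span of the $O(p)$ vectors $e_a\otimes Y_u$ with $u$ in the batch, and this span is determined by the earlier batches. Let $P$ be the orthogonal projection onto it. Each coordinate of $Z$ has the form $\langle e,Z\rangle=\langle Pe,Z\rangle$ for a standard basis vector $e$. The moment bound for the second component shows that the conditional expectation of $\|Z\|_4^4$ is
\[
O\Bigl(\Lambda^4\sum_e\|Pe\|_2^4\Bigr)=O\Bigl(\Lambda^4\sum_e\|Pe\|_2^2\Bigr)=O(\Lambda^4p).
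\]
Apply \eqref{eq:burkholder} with $s=4$ and the Cauchy--Schwarz inequality in each coordinate, and sum over the coordinates. Using \eqref{eq:Lambda}, we obtain
\[
\EE\|\xi\|_4^4=O\bigl((m/p)^2(m^{2.04}p+p^8)\bigr)=O(m^{3.79}).
\]
Markov's inequality, applied to a fixed basis of the space of such matrices $A$, shows that (ii) holds with probability at least $3/4$.
\end{proof}

\begin{lemma}\label{lem:clique}
A clique task of level $\ell<L$ can be split so that $\|x(w'_t)-x(w_t)\|_\infty=O(N_\ell^{-0.05})$ for each of its symbols $t$.
\end{lemma}

\begin{proof}
Choose $\infty$ and the vertices of the special points arbitrarily. Assign $O(1)$ further vertices so that every $U_a$ has the same number $m=\Theta(N_\ell)$ of places left. Let $X$ be the set of vertices used so far, and let $B$ be the set of remaining vertices. Complete $U_a$ with the set $B_a$ from Lemma~\ref{lem:quadratic}.

Fix $t\in S_l$ and put $\omega=w'_t-w_t$. By (W1), all values of $\omega$ are $O(1/m)$, and all its weighted degrees are zero. It takes a constant value $\omega_{ua}$ on $\{u\}\times B_a$ for each $u\in X$. It also takes a constant value $\omega_{ab}$ on the pairs of distinct vertices in $B_a\times B_b$.

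The symbol $t$ belongs to two children: the clique on $U_l\cup\{\infty\}$ and the array task. By (W2),
\[
\omega_{ab}=\frac{A_{ab}}m+\eps_{ab},\qquad\eps_{ab}=O(m^{-2}),\qquad A_{ab}=\Delta\Bigl(\Pi_{ab}-\frac1q\Bigr).
\]
Here $\Pi_{ll}=1$, $\Pi_{ab}=1/(q-2)$ when $a,b,l$ are distinct, and all other entries of $\Pi$ are zero. The matrix $\Pi$ has row sums $1$ and trace $1$. So $A$ has row sums zero and trace zero.

The degree condition at $u\in X$ gives $\sum_a\omega_{ua}=O(m^{-2})$. The total of $\omega$ between $X$ and $B$ is therefore $O(1/m)$. By the degree conditions on $B$, the same is true of its total over ordered pairs inside $B$. The latter total is
\[
m^2\sum_{a,b}\omega_{ab}-m\sum_a\omega_{aa}=m^2\sum_{a,b}\eps_{ab}-\operatorname{tr}A+O(1/m),
\]
so $\sum_{a,b}\eps_{ab}=O(m^{-3})$. We now have
\[
x(\omega)=\frac1{2m}\sum_{a,b}A_{ab}\,x(B_a,B_b)+\frac12\sum_{a,b}\eps_{ab}\,x(B_a,B_b)+\sum_{u\in X}\sum_a\omega_{ua}\,x(u,B_a)+O(1/m).
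\]
The first term is $O(m^{-0.05})$ in the $\ell_\infty$-norm, by Lemma~\ref{lem:quadratic}(ii). Two applications of Lemma~\ref{lem:quadratic}(i) give $x(B_a,B_b)=x(B,B)/q^2+O(m^{1.6})$. With the bound on $\sum_{a,b}\eps_{ab}$, this makes the second term $O(m^{-0.4})$. The third term is $O(m^{-0.4})$ by Lemma~\ref{lem:quadratic}(i) and the bound on $\sum_a\omega_{ua}$.
\end{proof}

\subsection{Completing the factorisation}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $\Phi_\ell(t)$ be the sum of $x(w_t)$ over all tasks of level $\ell$ having the symbol $t$. Then $\Phi_0(t)=x(E(K_n))/N$.

On each level, split the array tasks by Lemma~\ref{lem:array} and the clique tasks by Lemma~\ref{lem:clique}. Every symbol belongs to exactly one clique task on each level, so
\[
\|\Phi_L(t)-\Phi_0(t)\|_\infty=O\Bigl(\sum_{\ell<L}N_\ell^{-1/(5q)}\Bigr)=O(1).
\]

The tasks of level $L$ have bounded size. For each of them, consider the vector $(x(F_t))_{t\in[N]}$ given by its random solution from Section~\ref{sub:weights}, where $F_t$ is empty if $t$ is not one of its symbols. This vector has Euclidean norm $O(1)$, it is uniformly distributed on a finite multiset, and its mean is $(x(w_t))_{t\in[N]}$. Choose one solution for every task by Lemma~\ref{lem:choice}(i).

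The tasks of level $L$ refine the clique task on $K_n$. So the chosen solutions combine to an $H$-factorisation $F_1,\dots,F_N$, and it satisfies $\|x(F_t)-\Phi_L(t)\|_\infty=O(1)$ for every $t$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that requiring all factors to be balanced, up to a constant in each colour, imposes no condition on $n$ beyond the existence of a factorisation.

If only one factor is wanted, it is enough that $r$ divides $n$. Set aside $O_r(1)$ vertices so that (D2) applies to the rest, and take one $K_r$-factor from Theorem~\ref{thm:vector}. Choose a copy of $H$ in each of its cliques by Lemma~\ref{lem:choice}(i), and cover the remaining vertices arbitrarily. This gives an $H$-factor with $f(F)=O_H(k)$ for every $H$. The dependence on $k$ cannot be improved in general, even when all shares are integers.

\begin{proposition}
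If $n\equiv3\pmod{12}$, then $K_n$ has a colour-balanced colouring with $k=n$ colours in which every triangle factor $F$ satisfies $f(F)\ge(k-3)/12$.
\end{proposition}

\begin{proof}
Put $s=(n-1)/2$, which is odd. Number the vertices $0,\dots,2s$, and let vertex $i$ own its $i$ edges to smaller vertices. Give each vertex $i\ge s$ a private colour on $s$ of the edges it owns, and give vertex $2s$ a second one. For $1\le i\le(s-1)/2$, use one colour for the edges owned by $i$ and $s-i$, and one for the remaining edges owned by $s+i$ and $2s-i$. There are $n$ colours with $s$ edges each, and every colour has share $1$ in a triangle factor.

Call a triangle of $F$ \emph{clean} if none of its colours is repeated in $F$. The largest vertex of a triangle owns two of its edges. For a clean triangle, this vertex is therefore $2s$ or belongs to a pair $\{s+i,2s-i\}$, and each pair supplies at most one such vertex. So there are at most $(n+1)/4$ clean triangles. At least $(n-3)/12$ edges of $F$ thus have a repeated colour. Finally, $f(F)=2\sum_i\max\{|F\cap E_i|-1,0\}$ is at least the number of such edges.
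\end{proof}

Theorem~\ref{thm:vector} for $H=K_2$ implies Theorem~\ref{thm:signs}(i). Given $v_1,\dots,v_m$, where we may assume that $m$ is even, take an even $n>\binom m2+m+1$ and vertices $u_1,\dots,u_m$ of $K_n$. Divide the other vertices into two halves. Label the edges from $u_i$ to these halves by $v_i$ and $-v_i$, and label all other edges by $0$. The labels sum to zero. Some matching of any $1$-factorisation contains no edge $u_iu_j$, and its label sum has the form $\sum_i\eps_iv_i$.

We have not determined the order of the total deviation $f$ for perfect matchings. For $K_{k,k}$ with $k$ colours, a construction of Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} gives a lower bound of order $\sqrt k$ for a single matching. This suggests the following.

\begin{question}
If $2k$ divides $n$, does every colour-balanced $k$-colouring of $K_n$ have a $1$-factorisation in which every matching $M$ satisfies $f(M)=O(\sqrt k)$?
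\end{question}

Our recursion ends in pieces of bounded size and relies on constructions from graph design theory. It does not cover connected factors or hypergraphs.

\begin{question}
Does the conclusion of Theorem~\ref{thm:vector} hold for Hamilton decompositions of $K_n$, or for decompositions of complete uniform hypergraphs into perfect matchings?
\end{question}

\end{document}
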